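\documentclass[a4paper,10pt]{scrartcl}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{q}{Question}
\numberwithin{equation}{section}

\title{A Poincar\'e inequality for the supercritical contact process}
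\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg and Bethuelsen (2018) used stochastic domination in space-time to prove mixing for certain lower-dimensional projections of the supercritical contact process. In this paper we treat the whole process.

We prove that, for every $d\geq2$ and every supercritical infection rate, the upper invariant measure of the contact process on $\bZ^d$ satisfies a Poincar\'e inequality. Hence the semigroup contracts all variances at a fixed exponential rate, and the maximal correlation between the entire past and the entire future of the stationary process decays exponentially. The contraction property was asserted in a preprint of V\"ollering (2013), whose argument has a gap.

The proof rests on two further results: a domination theorem for the past of the process given that a half-space is healthy, and a bound on the total influence of the marks in the graphical representation.
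\end{abstract}

\section{Introduction and main results}

\subsection{Background and outline of this paper}

In the contact process on $\bZ^d$, each infected site recovers at rate $1$ and infects each of its neighbours at rate $\lambda$. We identify a configuration with its set of infected sites, and write $L$ for the generator and $(P_t)$ for the semigroup. Started from $\bZ^d$, the process converges in law to the \emph{upper invariant measure} $\nu$. Throughout we assume $\lambda>\lambda_c$, so that $\nu$ is non-trivial, and $(\eta_t)_{t\in\bR}$ denotes the stationary process with marginal $\nu$. See \cite{L} for background.
\medskip

Correlations between local observables of $(\eta_t)$ decay exponentially \cite{BG,L}. The relaxation is not uniform in the initial state, however, because an empty box needs a time proportional to its diameter to fill up. The process is also non-reversible, and $\nu$ is not explicit. These features stand in the way of the usual proofs of stronger mixing properties, which are needed for instance in the study of random walks in dynamic random environments.
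\medskip

Stochastic domination has given partial results. Liggett and Steif \cite{LS} deduced from a correlation inequality of van den Berg, H\"aggstr\"om and Kahn \cite{BHK} that $\nu$ dominates a non-trivial product measure. Van den Berg and Bethuelsen \cite{BB} proved space-time versions of this, and showed that the process observed on a hyperplane at discrete times is cone-mixing. This was applied in \cite{BV} to walks confined to the hyperplane. Bethuelsen \cite{B} proved $\phi$-mixing for the process observed on a finite set, with bounds that depend on the set. None of these results controls observables of the whole configuration.
\medskip

The natural statement for the whole configuration is
\begin{equation}\label{eq gap}
\Var_\nu(P_tf)\leq e^{-ct}\Var_\nu(f)\qquad\text{for all } f\in L^2(\nu),\ t\geq0,
\end{equation}
which is equivalent to a Poincar\'e inequality. The closest earlier work is a preprint of V\"ollering \cite{V}, in which \eqref{eq gap} is asserted. It first obtains exponential decay with the sum of the squared single-site oscillations of $f$ in place of $\Var_\nu(f)$. From this it derives a uniform bound on the real parts of the eigenvalues of finite-volume generators. In its last proof, this eigenvalue bound is used as if it were the finite-volume version of \eqref{eq gap}. That step is valid for normal generators, but not in general. For example, consider a register of $n$ fair bits which, at rate $1$, is shifted by one place and receives a fresh bit. Its only eigenvalues are $0$ and $-1$, yet the sum of the bits needs a time of order $n$ to decorrelate. To our knowledge, \eqref{eq gap} has therefore remained unproved.
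\medskip

We prove \eqref{eq gap} for all $d\geq2$ and all $\lambda>\lambda_c$. No result from \cite{V} is used.

\subsubsection*{Outline of this paper}
Subsection \ref{sec defs} fixes notation. The main results are stated in Subsection \ref{sec results}, and their consequences for mixing in Subsection \ref{sec mixing}. Section \ref{sec prelim} collects the tools, Section \ref{sec proofs} contains the proofs, and Section \ref{sec questions} lists some open questions.

\subsection{Dirichlet forms and influences}\label{sec defs}

We use the graphical representation on $\bZ^d\times\bR$. Its \emph{marks} are crosses at sites, at rate $1$, and arrows between neighbours, at rate $\lambda$. A mark is \emph{issued} by $x$ if it is a cross at $x$ or an arrow out of $x$. We have $x\in\eta_t$ if an infinite backward path starts from $(x,t)$. The process started from $\zeta$ at time $0$ is $(\xi^\zeta_t)$.

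Each type $m$ of mark has a rate $q_m\in\{1,\lambda\}$ and acts on configurations by $\zeta\mapsto m\zeta$. Put $\nabla_xf(\zeta):=f(\zeta)-f(\zeta\setminus x)$ and
\[
\cD(f):=\sum_x\nu\big[(\nabla_xf)^2\big],\qquad \cE(f):=\sum_mq_m\,\nu\big[(f\circ m-f)^2\big]=-2\nu(fLf).
\]
Thus $\cD\leq\cE$ is the part of the Dirichlet form that comes from recoveries.

For a mark $z=(m,t)$ and a function $F$ of the graphical representation, $D_zF$ is the change in $F$ caused by adding $z$. We write $dz$ for the intensity measure of the marks, and call $\bE(D_zF)^2$ the \emph{influence} of $z$.

\subsection{Main results}\label{sec results}

\begin{thm}\label{thm main}
Let $d\geq2$ and $\lambda>\lambda_c$. There is a $C_P=C_P(d,\lambda)<\infty$ such that, for every local function $f$,
\[
\Var_\nu(f)\leq C_P\sum_{x\in\bZ^d}\int\big(f(\eta)-f(\eta\setminus x)\big)^2\,\nu(d\eta).
\]
Consequently, \eqref{eq gap} holds with $c=1/C_P$.
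\end{thm}

The usual strengthenings of a Poincar\'e inequality are false. The obstruction is the one that rules out space-time domination on $\bZ^d$ in \cite{LS,BB}.

\begin{prop}\label{prop sharp}
The measure $\nu$ satisfies no logarithmic Sobolev inequality with respect to $\cE$. Moreover, $P_t$ is unbounded from $L^2(\nu)$ to $L^p(\nu)$ for all $t>0$ and $p>2$.
\end{prop}

The difficulty in Theorem \ref{thm main} is that $f$ may concentrate on configurations with a huge empty region, inside which nothing is forgotten for a long time. Such a region shrinks at a linear speed under the dynamics. We show that it does not grow at that speed when viewed backwards in time. Let $\alpha$ be the asymptotic speed of the infection in the direction $e_1$.

\begin{thm}\label{thm dom}
There are $v_0<\alpha$ and $\rho>0$ such that the following holds for all large $t$ and all finite $\Delta\subset\{x_1<0\}$. Given $\eta_0\cap\Delta=\emptyset$, the configuration $\eta_{-t}$ dominates a Bernoulli product measure with density $\rho$ on $\{x_1\geq v_0t\}$.
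\end{thm}

The strict inequality $v_0<\alpha$ is the essential point. It implies that an exposed empty region is very unlikely either given the past or given the future (Proposition \ref{prop key}). To find a place where an empty region would be exposed, we need to know that a function with small Dirichlet form involves few recent marks.

\begin{thm}\label{thm inf}
There is a $C_0<\infty$ such that, for every local $f$ and $s\geq2$, the variable $F=P_2f(\eta_{-2})$ satisfies
\[
\int_{\text{times in }[-s,-2]}\bE(D_zF)^2\,dz\leq e^{C_0s}\,\cD(f).
\]
\end{thm}

Theorem \ref{thm main} is then obtained from the orthogonal decomposition of $F$ according to the space-time cells on which it depends. Following a discrepancy for a time $t$ costs a factor $e^{Ct}$, whereas an empty region of diameter of order $t$ gains a factor $e^{-ct^{3/2}}$. This superexponential gain requires $d\geq2$, and our argument does not cover $d=1$.

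\subsection{Mixing properties}\label{sec mixing}

Theorem \ref{thm main} shows that the whole process is exponentially $\rho$-mixing. In particular it is strongly mixing in the sense of Rosenblatt, with no factor depending on the observed set.

\begin{cor}\label{cor rho}
Let $d\geq2$ and $\lambda>\lambda_c$. If $X$ and $Y$ are square integrable and measurable with respect to $(\eta_s)_{s\leq0}$ and $(\eta_s)_{s\geq t}$ respectively, then
\[
|\Cov(X,Y)|\leq e^{-t/(2C_P)}\sqrt{\Var(X)\Var(Y)}.
\]
\end{cor}

A Poincar\'e inequality is also the hypothesis on the environment in the perturbation theory of Avena, Blondel and Faggionato \cite{ABF}. Their results now apply to walks on the contact process, with unbounded jumps and non-local rates allowed.

\begin{cor}\label{cor walk}
Let $d\geq2$ and $\lambda>\lambda_c$. Let a walker jump from $x$ to $x+y$ at rate $a(y)+\hat a(y,\eta_t-x)\geq0$, where $a\geq0$ and each $\hat a(y,\cdot)$ is continuous. Suppose that
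\[
\sum_y|y|^2\big(a(y)+\|\hat a(y,\cdot)\|_\infty\big)<\infty,\qquad\sum_y\|\hat a(y,\cdot)\|_\infty<\frac1{4C_P}.
\]
Then the environment seen from the walker has a unique invariant law that is absolutely continuous with respect to $\nu$. Started from this law, the walk satisfies a strong law of large numbers and an annealed invariance principle.
\end{cor}

\section{Preliminaries}\label{sec prelim}

From now on $d\geq2$. The constants $c,C\in(0,\infty)$ may change from line to line, and never depend on $f$. We write $B(r)=[-r,r]^d\cap\bZ^d$. For Poisson processes we use the Mecke formula, the inequality $\Var F\leq\int\bE(D_zF)^2dz$, and the Clark--Ocone identity
\[
\Var F=\int\bE\big(\bE[D_zF\mid\text{marks before }z]\big)^2dz;
\]
see \cite{LP1,LP2}.

\subsection{The contact process}

We need three known estimates.
\begin{description}
\item[(E1)] $\bP(\xi^{\{0\}}\text{ dies out, but only after time }t)\leq Ce^{-ct}$, and $\nu(\eta\cap A=\emptyset)=\bP(\xi^A\text{ dies out})\leq e^{-c|A|}$. See \cite[Theorem I.2.30]{L}.
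\item[(E2)] There is a norm $N$ with the following property for each $\epsilon>0$. Given that $\xi^{\{0\}}$ survives, with probability at least $1-Ce^{-ct}$ it stays in $\{N\leq(1+\epsilon)t\}$ up to time $t$, and $\xi^{\{0\}}_t=\xi^{\bZ^d}_t$ on $\{N\leq(1-\epsilon)t\}$. See \cite[Theorems 1.1 and 1.4]{GM}.
\item[(E3)] The probability that a chain of $k$ consecutive arrows starts (or ends) at a given site within a given time interval of length $t$ is at most $(2d\lambda t)^k/k!$.
\end{description}
By symmetry and convexity, $\alpha=1/N(e_1)=\max\{x_1:N(x)\leq1\}$.

\begin{lem}\label{lem heal}
Let $\delta\in(0,1/4)$ be such that $N\leq1/2$ on $[-4\delta,4\delta]^d$. There is a $C_1$ such that the following holds for large $r$. Suppose that $\zeta$ has at least $r$ sites in every cube of side at least $3\delta r$ in $B(2C_1r)$. Then there is an event of probability at least $1-e^{-cr}$, determined by the marks issued in $B(3C_1r)\times(0,r]$, on which
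\begin{itemize}
\item all paths from $B(r)\times\{0\}$ stay in $B(C_1r)$ up to time $r$, and
\item $\xi^\zeta_r=\xi^{\bZ^d}_r$ on $B(C_1r)$.
\end{itemize}
\end{lem}

\begin{proof}
By (E3), for $C_1$ large we may assume that no chain of arrows issued in $B(3C_1r)\times(0,r]$ covers a distance $(C_1-1)r$. On this event both conclusions depend only on the stated marks. By (E1), we may assume that each $x\in B(C_1r)$ has a site of $\zeta$ within sup-distance $4\delta r$ whose infection survives. Now apply (E2) and a union bound.
\end{proof}

Call a set \emph{$r$-rich} if it contains at least $r^{3/2}$ sites at mutual Euclidean distances at least $r^{1/8}$. An $r$-rich set is $r'$-rich for all $r'\leq r$. A set that is not $r$-rich has at most $Cr^{3/2+d/8}=o(r^d)$ elements.

\begin{lem}\label{lem rich}
There is an integer $K\geq2$ such that the following holds for each $\epsilon>0$ and all large $r$. Let $u\in[r/2,r]$, and let $Q,Q'$ be cubes such that $Q'$ has side at least $\epsilon r$ and $N(x-x')\leq(1-\epsilon)u$ for all $x\in Q$, $x'\in Q'$. If $\zeta\subset Q$ is $r$-rich, then $\xi^\zeta_u\cap Q'$ is $(r/K)$-rich on an event of probability at least $1-\exp(-cr^{3/2})$, determined by the marks within distance $Cr$ of $Q$ during $(0,u]$.
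\end{lem}

\begin{proof}
Put $D=r^{1/8}$ and $p=\nu(0\in\eta)$. We first claim that, for $x\in Q$ and $x'\in Q'$, with probability at least $p^2/2$ there is a path from $(x,0)$ to $(x',u)$ that stays within distance $D/4$ of the straight segment.

Divide $[0,u]$ into equal steps of length $\tau$, a small multiple of $D$. Let $B_j$ be the $N$-ball of radius $\epsilon\tau/4$ around the segment at time $j\tau$. By (E1)--(E3), with probability $1-o(1)$ the following hold for all $j$.
\begin{itemize}
\item No path from $B_j\times\{j\tau\}$ moves further than $D/8$ in time $\tau$.
\item Every surviving infection started at a point of $B_j\times\{j\tau\}$ contains $\eta_{(j+1)\tau}\cap B_{j+1}$ at time $(j+1)\tau$.
\item Some site of $\eta_{j\tau}\cap B_j$ starts a surviving infection at time $j\tau$.
\end{itemize}
If in addition the infection from $(x,0)$ survives and $x'\in\eta_u$, then the required path exists. By Harris' inequality these two events occur together with probability at least $p^2$. This proves the claim.

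Now choose $\lceil r^{3/2}\rceil$ sites $x_i\in\zeta$ at mutual distances at least $D$, and equally many sites $x_i'\in Q'$ with the same property. Label them so as to minimise $\sum_i|x_i-x_i'|^2$. As usual for an optimal matching, $\langle x_i-x_j,x_i'-x_j'\rangle\geq0$. Hence the segments from $(x_i,0)$ to $(x_i',u)$ stay at distance at least $D/\sqrt2$ from each other, and the events in the claim are independent. A Chernoff bound finishes the proof, with $K^{-3/2}\leq p^2/4$.
\end{proof}

\subsection{Downward FKG and the cost of a void}

The field $(\eta_t(x))$ is \emph{downward FKG}: given that it vanishes on a finite subset of $\bZ^d\times\bR$, it is positively associated. See \cite{BHK} and \cite[Lemma 2.1]{BB}. For finite $A,B\subset\bZ^d\times\bR$, define
\[
V(B\mid A):=-\log\bP(\eta\equiv0\text{ on }B\mid\eta\equiv0\text{ on }A).
\]
By downward FKG this is non-increasing in $A$. We extend it to countable $A$ by taking the infimum over finite subsets, and then to countable $B$ by taking the supremum. With $\beta:=-\log\nu(0\notin\eta)$, we have $0\leq V(B\mid A)\leq\beta|B|$ and the chain rule
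\[
V(B\cup E\mid A)=V(B\mid A)+V(E\mid A\cup B).
\]
In particular, for finite $B$ and $E$,
\begin{equation}\label{eq sym}
0\leq V(B\mid A)-V(B\mid A\cup E)=V(E\mid A)-V(E\mid A\cup B)\leq V(E\mid A).
\end{equation}
The next lemma is the sequential argument of \cite{LS}.

\begin{lem}\label{lem seq}
Let $A$ be finite, and let $I$ be an increasing event depending on finitely many values of the field. Given $\{\eta\equiv0\text{ on }A\}\cap I$, the values at space-time points $y_1,\dots,y_k$ dominate independent Bernoulli variables with parameters $1-\exp(-V(y_i\mid A\cup\{y_1,\dots,y_{i-1}\}))$.
\end{lem}

\begin{proof}
Condition also on the values at $y_1,\dots,y_{i-1}$. By downward FKG, the probability that $y_i$ is infected can only decrease if we drop $I$ and the observed ones from the conditioning. It can only decrease again if we then add further zeros.
\end{proof}

We shall work with slightly tilted half-spaces. Let $\ell(x)=x_1+\sum_{i\geq2}\theta_ix_i$ with $|\theta_i|\leq\theta_0$, where $\theta_0\in(0,1)$ is fixed in Lemma \ref{lem press}. \emph{All estimates below are uniform in $\theta$.} Order $\bZ^d$ by the value of $\ell$, breaking ties lexicographically. Write $\prec$ for this translation invariant order, and $\bH_k:=\{x:x\prec ke_1\}$. By the chain rule and (E1),
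\[
\gamma:=V\big((0,0)\mid\bH_0\times\{0\}\big)=\lim_{n\to\infty}\frac{V(B(n)\times\{0\}\mid\emptyset)}{|B(n)|}>0.
\]

\subsection{Following a discrepancy}\label{sec tag}

Bounding variances by following discrepancies is a familiar idea; see \cite{CRV,V}. We need two versions that do not involve suprema over configurations. The first removes a particle by a bounded change of measure, in the spirit of Bismut's formula.

\begin{lem}\label{lem remove}
Let $x\in\zeta$ and $a\in(0,1]$, and let $\tau$ be the first time at which $x$ is infected in $\xi^{\zeta\setminus x}$. Given all marks not issued by $x$, condition the marks issued by $x$ in $(0,\tau\wedge a)$ to contain no arrow and, if $\tau>a$, at least one cross. Let $\varrho$ be the density of this conditioning. Then $\varrho\leq C/a$, and $\xi^\zeta_t=\xi^{\zeta\setminus x}_t$ for all $t\geq a$ on $\{\varrho>0\}$. The conditioned marks do not affect any process started from a subset of $\zeta\setminus x$.
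\end{lem}

\begin{proof}
Marks issued by a healthy site have no effect. This gives the last claim, and shows that $\tau$ does not depend on the marks of $x$. The conditioning has probability at least $e^{-2d\lambda}(1-e^{-a})$. Under it, the extra particle has no offspring, and by time $a$ it has either died or been matched in the other process.
\end{proof}

The second version uses a \emph{tag} placed on an infected site. The tag jumps along every arrow from its site to a healthy neighbour. It is killed by a cross at its site, and by an arrow into its site from an infected neighbour. We write $X$ for its position when it is stopped and $J$ for its number of jumps. Expressions involving $X$ are zero if it has been killed. Over a time interval of length $s$, the variable $J$ is dominated by a Poisson variable with mean $2d\lambda s$.

We allow a set of space-time points to be \emph{frozen}, which means that we condition on the marks issued there. For a local function $f$, let $g_u(\zeta)$ be the conditional mean of $f$ at time $0$ when the process is started from $\zeta$ at time $-u$. If nothing is frozen, then $g_u=P_uf$.

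\begin{lem}\label{lem tag}
Start a process $(\zeta_t)$ from $\zeta$ at time $-u$, with the tag at $x\in\zeta$. Stop it at time $-\sigma\leq0$, the minimum of a fixed time and an exit time of the tag, and suppose that it visits no frozen point before then. Then, given the frozen marks,
\[
|\nabla_xg_u(\zeta)|\leq\bE\big[e^{2d\lambda(u-\sigma)}|\nabla_Xg_\sigma(\zeta_{-\sigma})|\big].
\]
\end{lem}

\begin{proof}
For any function $g$ and any mark $m$,
\[
\nabla_x(g\circ m)(\zeta)=\begin{cases}
0&\text{if $m$ kills the tag},\\
\nabla_yg(\zeta\cup y)+\nabla_xg(\zeta)&\text{if $m$ is an arrow $x\to y$ with }y\notin\zeta,\\
\nabla_xg(m\zeta)&\text{otherwise}.
\end{cases}
\]
Apply this to the marks in chronological order. We obtain a sum of terms in which each arrow from the tag to a healthy site is either followed or erased. By the multivariate Mecke formula, summing over the erased arrows produces the factor $\exp(\lambda\int k_t\,dt)$, where $k_t\leq2d$ is the number of healthy neighbours of the tag.
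\end{proof}

For a mark $z=(m,-u)$, put $\partial(z):=g_u(m\eta_{-u})-g_u(\eta_{-u})$. Suppose that $m$ changes $\eta_{-u}$, say at the site $x$. Let $\bE_z$ be the expectation given the earlier and the frozen marks, with the tag started at $(x,-u)$, and with $z$ added if it is an arrow. If $m$ changes nothing, put $\bE_z=0$. Lemma \ref{lem tag} bounds $|\partial(z)|$ by an $\bE_z$-expectation.

Call an arrow from an infected to a healthy site a \emph{birth}. The \emph{ancestral line} of an infected point is obtained by going backwards in time along the most recent births. A tag that is alive has followed the ancestral line of its position. The possible starting marks in a time interval of length $s$ are therefore the crosses along this line, of total intensity at most $s$, and the births on it, which have distinct values of $J$. By the Mecke formula, if the tags are stopped at a fixed time and $\chi_y\geq0$ are functions of the marks, then
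\begin{equation}\label{eq count}
\int_{\text{times in }[-s,0]}\bE\,\bE_z\big[2^{-J}\chi_X\big]\,dz\leq(s+2)\sum_y\bE\chi_y.
\end{equation}
For tags stopped at a jump, the same holds with $\chi$ indexed by the arrow used, and with the sum taken over the arrows present.

Lemma \ref{lem tag}, the Cauchy--Schwarz inequality with weights $2^{\pm J}$, and \eqref{eq count} give, for $s\geq1$,
\begin{equation}\label{eq local}
\Var_\nu(f)-\Var_\nu(P_sf)=\int_0^s\cE(P_uf)\,du\leq e^{Cs}\cD(f).
\end{equation}

\section{Proofs}\label{sec proofs}

\subsection{Proof of Proposition \ref{prop sharp}}

Let $f$ be the indicator that $B(n)$ is healthy, and $p=\nu(f)\leq e^{-cn^d}$. The entropy of $f^2$ is $p\log(1/p)\geq cn^dp$, whereas $\cE(f)=-2\nu(fLf)\leq Cn^{d-1}p$. A healthy box stays healthy if no arrow enters it, so $P_tf\geq e^{-Ctn^{d-1}}f$. For $p'>2$ this gives $\|P_tf\|_{p'}/\|f\|_2\geq e^{-Ctn^{d-1}}p^{1/p'-1/2}\to\infty$. \qed

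\subsection{Proof of Theorem \ref{thm dom}}

Define
\[
\pi(t,k):=V\big((0,-t)\,\big|\,(\bH_0\times\{-t\})\cup(\bH_{-k}\times\{0\})\big).
\]
Theorem \ref{thm dom} follows from Lemma \ref{lem seq} and the case $\theta=0$ of the next lemma, with $\rho=1-e^{-\pi_0}$.

\begin{lem}\label{lem press}
There are $\theta_0,\pi_0>0$ and $v_0\in(0,\alpha)$ such that $\pi(t,k)\geq\pi_0$ for all large $t$ and all integers $k\geq v_0t$.
\end{lem}

\begin{proof}
A \emph{row} is a line of sites parallel to $e_1$. Let $R_{a,b}$ be the part of $\bH_b\setminus\bH_a$ with $(x_2,\dots,x_d)\in[1,n]^{d-1}$. It has $b-a$ sites in each of $n^{d-1}$ rows. We let $n\to\infty$ for fixed $t$. The chain rule in the order $\prec$ gives
\begin{equation}\label{eq slab}
V(R_{0,k}\times\{-t\}\mid\bH_0\times\{-t\})=(\gamma+o(1))kn^{d-1}.
\end{equation}
If $R_{-n,0}\times\{0\}$ is added to the conditioning, the same computation gives at most $(\pi(t,k)+o(1))kn^{d-1}$. By \eqref{eq sym},
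\begin{equation}\label{eq pikappa}
\pi(t,k)\geq\gamma-\frac{\kappa(t)}k,\qquad\kappa(t):=\liminf_{n\to\infty}\frac{V(R_{-n,0}\times\{0\}\mid\bH_0\times\{-t\})}{n^{d-1}}.
\end{equation}
It is therefore enough to find $m_0<\gamma\alpha$ with $\kappa(t)\leq m_0t$ for all large $t$.

Let $A_s$ be the set of sites at time $-s$ reached by backward paths from $R_{-n,0}\times\{0\}$. This is a contact process. Put
\[
Y_s:=V(A_s\times\{-s\}\mid\bH_0\times\{-t\}),\qquad0\leq s\leq t.
\]
By duality, $e^{-Y_s}$ is a martingale. Hence $Y$ is a submartingale, and its drift is the sum, over the possible jumps, of the jump rate times $e^{-\Delta Y}-1+\Delta Y$. As $|\Delta Y|\leq\beta$, the last expression is at least $c(\Delta Y)^2$.

In each row $w$ that meets $A_s$, the site just to the right of the rightmost particle is added at rate at least $\lambda$. Let $\Delta_w$ be the corresponding jump of $Y$. To bound $\sum_w\Delta_w$ from below, put $\bar A=A_s-\{0,1,2,\dots\}e_1$ and
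\[
G(j):=V\big((\bar A+je_1)\times\{-s\}\mid\bH_0\times\{-t\}\big),\qquad j\in\bZ,
\]
which is finite by (E3). By translation invariance,
\[
G(j+1)-G(j)=V\big(((\bar A+e_1)\setminus\bar A)\times\{-s\}\,\big|\,(\bar A\times\{-s\})\cup(\bH_{-j}\times\{-t\})\big).
\]
This is non-decreasing in $j$, so $G$ is convex. Thus, for $j\geq1$,
\[
\sum_w\Delta_w\geq G(1)-G(0)\geq\frac{G(0)-G(-j)}j\geq\frac{Y_s-G(-j)}j.
\]
By (E3), for a suitable $C'$, a row of $\bar A$ ending at $x$ contributes at most $C(1+(\ell(x)-j+C't)^+)$ to $G(-j)$. Take $j=\lceil2C't\rceil$. By (E3) again, $\bE G(-j)\leq Cn^{d-1}$, and the expected number of rows meeting $A_s$ is at most $(1+o(1))n^{d-1}$. Since $\bE Y_s\geq Y_0$, the Cauchy--Schwarz inequality gives, for large $n$,
\begin{equation}\label{eq lower}
\frac{\bE Y_t}{tn^{d-1}}\geq\frac{Y_0}{tn^{d-1}}+c_1\Big(\Big(\frac{Y_0}{tn^{d-1}}-\frac Ct\Big)^+\Big)^2,
\end{equation}
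where $c_1>0$ depends only on $d$ and $\lambda$.

On the other hand, let $\alpha'>\alpha$, and choose $\theta_0$ so small that $\ell\leq(\alpha+\alpha')/2$ on $\{N\leq1\}$. By (E1)--(E3), the expected number of sites of $A_t$ outside $\bH_0\cup R_{0,\lceil\alpha't\rceil}$ is at most $Cn^{d-1}$ for large $n$. By \eqref{eq slab}, $\bE Y_t\leq(\gamma\alpha't+C)n^{d-1}$.

Together with \eqref{eq lower}, this shows that $m=\kappa(t)/t$ satisfies $m+c_1((m-C/t)^+)^2\leq\gamma\alpha'+C/t$. If $\alpha'$ is chosen with $\gamma\alpha'<\gamma\alpha+c_1(\gamma\alpha)^2$, then $m\leq m_0<\gamma\alpha$ for large $t$. Now take $v_0\in(m_0/\gamma,\alpha)$ in \eqref{eq pikappa}.
\end{proof}

\subsection{Proof of Theorem \ref{thm inf}}

By \eqref{eq local} there is a $u_0\in[1,2]$ with $\cE(P_{u_0}f)\leq C\cD(f)$. By Jensen's inequality it suffices to treat $F=P_{u_0}f(\eta_{-u_0})$. For $u\geq u_0$, let
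\[
i(u):=\sum_mq_m\,\bE\big(D_{(m,-u)}F\big)^2,\qquad\text{so that }i(u_0)=\cE(P_{u_0}f).
\]
All sums here converge by (E3). We derive a differential inequality for $i$.

Fix $u$ and write $\eta=\eta_{-u}$. Let $F(\zeta)$ be the value of $F$ when the process is restarted from $\zeta$ at time $-u$. When an added mark $m$ is moved backwards in time, its effect changes only when it passes a mark $m'$ with which it does not commute. By the Mecke formula,
\begin{align*}
i'(u)&=\sum_{m,m'}q_mq_{m'}\,\bE\big[(F(m'm\eta)-F(m'\eta))^2-(F(mm'\eta)-F(m'\eta))^2\big]\\
&=2\sum_{\{m,m'\}}q_mq_{m'}\,\bE\big[(F(m'm\eta)-F(mm'\eta))\,(F(m\eta)-F(m'\eta))\big].
\end{align*}
There are three kinds of non-commuting pairs. In each, we may take $m$ to be an arrow $x\to y$, and only $x\in\eta$ contributes.
\medskip

\emph{(a) $m'$ is the cross at $y$.} The product is $-(F(\eta\cup y)-F(\eta\setminus y))^2\leq0$.
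\medskip

\emph{(b) $m'$ is the cross at $x$, and $y\notin\eta$.} The product is $(F_3-F_1)(F_2-F_1)$, where $F_1=F(\eta\setminus x)$, $F_2=F(\eta\cup y)$ and $F_3=F((\eta\cup y)\setminus x)$. Lemma \ref{lem remove}, with $\zeta=\eta\cup y$ and $a=1\wedge(u-u_0)$, gives, conditionally on $\eta$,
\[
\bE(F_3-F_1)^2=\bE[\varrho\,(F_3-F_1)^2]=\bE[\varrho\,(F_2-F_1)^2]\leq\frac Ca\,\bE(F_2-F_1)^2.
\]
So these pairs contribute at most $Ca^{-1/2}i(u)$.
\medskip

\emph{(c) $m'$ is an arrow $y\to y'$, and $y,y'\notin\eta$.} The product is $\Delta'\Delta$, where
\[
\Delta'=F(\eta\cup\{y,y'\})-F(\eta\cup y),\qquad\Delta=F(\eta\cup y)-F(\eta).
\]
Call the process started from $\eta\cup y$ the \emph{base process}, and let $\eta'$ be the process started from $\eta\cup\{y,y'\}$. Let $\cT$ record the base process up to time $0$, together with the marks issued by its infected sites. Given $\cT$, the remaining marks are still Poisson. Let $\bar\Delta$ be the conditional mean, given $\cT$, of the difference between the final values of $f$ in these two processes. The part of $\cT$ before time $-u_0$ determines $\Delta$, and $\Delta'$ and $\bar\Delta$ have the same conditional mean given that part. Hence $2\bE[\Delta'\Delta]\leq\bE\Delta^2+\bE\bar\Delta^2$.

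The terms $\bE\Delta^2$ add up to at most $Ci(u)$. Let $k(u)$ be the sum of the terms $\bE\bar\Delta^2$. We have shown that
\[
i'(u)\leq C\big(1+(u-u_0)^{-1/2}\big)\,i(u)+Ck(u).
\]
By Gronwall's inequality, the theorem follows once we prove
\begin{equation}\label{eq k}
\int_{u_0}^sk(u)\,du\leq e^{Cs}\cD(f).
\end{equation}
The obstacle is that $\eta'$ begins with two simultaneous births. We shall compare it with a genuine history in which the second birth is slightly delayed.

Add the birth $z=(m,-u)$ to the marks. In the rest of this proof, measure time from $z$; at least one unit of time remains. Put the tag on $y'$ in $\eta'$. While alive, it stays on sites that are healthy in the base process, so Lemma \ref{lem tag} applies given $\cT$.

Let $\tau$ be the time at which the base process infects $y'$. Let $t_1$ be the time of the first jump of the tag, to $y''$ say. Let $t_2$ be the first time after $t_1$ at which $y'$ or $y''$ issues a mark. Put $\sigma=t_2\wedge\tau\wedge1$, with undefined times taken to be infinite.

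If $\tau<1$, then survival of the tag requires $t_1<\tau$, which has conditional probability at most $C\tau$. Survival together with $t_2<\tau\wedge r$ requires two unfrozen marks before time $r$, and has conditional probability at most $Cr^2$. Therefore $\bE[2^J\sigma^{-1};\text{the tag survives}\mid\cT]\leq e^{Cs}$. By Lemma \ref{lem tag} and Cauchy--Schwarz,
\begin{equation}\label{eq bar}
\bar\Delta^2\leq e^{Cs}\,\bE\big[\sigma2^{-J}(\nabla_Xf(\eta'_{\mathrm{final}}))^2\mid\cT\big].
\end{equation}

On the event that the tag survives, we modify the marks in three steps. By the Mecke formula, any rule that erases marks from a region of bounded intensity maps the Poisson law to a measure with bounded density.
\begin{enumerate}
\item If $t_1<\sigma$, postpone the arrow at time $t_1$ to time $(t_1+\sigma)/2$. This leaves $\sigma$ unchanged, is injective, and has Jacobian $1/2$. Then erase the arrows that $y'$ issues in $(0,1)$ before the first jump of the tag; they point to infected sites. Now $y'$ issues no mark before time $\sigma/2$, and $\eta'$ is unchanged from time $\sigma$ on.
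\item Erase the arrows that $y$ issues in $(0,1)$ while healthy, and erase its crosses in $(0,1/2)$. If $y$ was healthy throughout $[1/2,1]$, replace its crosses in that interval by a single uniform cross. Now $y$ is infected during $(0,1/2)$. The other sites evolve as before, and so does $y$ from time $1$ on.
\item Remove the initial infection at $y'$, and add an arrow $y\to y'$ at a time $r\in(0,\sigma/2)$. This is the first such arrow after $z$, so it can be recognised in the resulting marks. Integrating over $r$ accounts for the factor $\sigma$ in \eqref{eq bar}.
\end{enumerate}
The result is a genuine history with final configuration $\eta'_{\mathrm{final}}$. The law of the marks weighted by $\sigma$ is mapped to a measure with bounded density.

In the new history, the ancestral line of $X$ follows the path of the tag backwards until it reaches $y$ during the infection period that began with $z$. So $z$ is among the last $J+2$ births on this line. Let $j(z,w)$ be the rank of $z$, counted backwards, among the births on the ancestral line of the final site $w$, and let $j(z,w)=\infty$ if $z$ is not on that line. By \eqref{eq bar} and the Mecke formula,
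\[
\int_{u_0}^sk(u)\,du\leq e^{Cs}\sum_w\bE\Big[(\nabla_wf(\eta_0))^2\sum_{\text{births }z}2^{-j(z,w)}\Big]\leq e^{Cs}\cD(f).
\]
This proves \eqref{eq k}. \qed

\subsection{Exposed empty regions}

Fix $v\in(v_0,\alpha)$ and then $\epsilon\in(0,1/8)$ with $v/\alpha+2\epsilon\leq(1-\epsilon)^2$. Fix a rational $\delta\in(0,1/4)$ such that $2d\delta<v-v_0$ and $N\leq\epsilon$ on $[-4\delta,4\delta]^d$. For $M,t>0$, put $h(x)=\max(t,M^{-1}\log|x|)$ and
\[
W:=\{(x,-u):\ 0\leq u<h(x),\ \ell(x)\geq-h(x)^2\}.
\]
Thus $W$ is roughly a half-space in space, and its depth in time grows logarithmically with the distance from the origin. Let $\cF$ be generated by the marks issued outside $W$.

\begin{prop}\label{prop key}
For each $M>0$ there is a $c>0$ such that the following holds for all large $t$ and all finite $\Lambda\subset\bZ^d$. The event that $\eta_{-t}\cap[0,\delta t)^d$ is not $t$-rich is contained in a union $\cB_\to\cup\cB_\leftarrow$ such that, almost surely,
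\[
\bP(\cB_\to\mid\cF)\leq e^{-ct^{3/2}},\qquad\bP(\cB_\leftarrow\mid\eta_0\cap\Lambda)\leq e^{-ct^{3/2}}.
\]
\end{prop}

We first show that Lemma \ref{lem press} tolerates a sparse random set of additional zeros. Let $r_0$ be a large constant with $\delta r_0\in\bZ$, to be fixed in the proof of the proposition, and put $r_j=K^jr_0$. For large $s$, let $k=\lceil v_0s\rceil$ and
\[
\Pi_y:=\{(y,-s),(y-ke_1,-r_0)\},\qquad\cP_y:=\bigcup_{x\prec y}\Pi_x.
\]
Inside $V$, a set $A\subset\bZ^d$ now stands for $A\times\{-r_0\}$. For a translate $Q$ of $[0,\delta s)^d\cap\bZ^d$, define
\[
\Sigma_{s,Q}(A):=\sum_{y\in Q}V\big((y,-s)\mid\cP_y\cup A\big).
\]
By Lemma \ref{lem press}, $\Sigma_{s,Q}(\emptyset)\geq\pi_0|Q|$.

\begin{lem}\label{lem dust}
Let $c_2,C_2>0$. Let $Z_0,Z_1,\dots$ be independent Bernoulli subsets of $\bZ^d$, with densities $p_0\leq e^{-c_2r_0}$ and $p_j\leq\exp(-c_2r_j^{3/2})$ for $j\geq1$. Let $A^*$ be the union over $j$ of the $C_2r_j$-neighbourhoods of $Z_j$. If $r_0$ is large enough, then for all large $s$,
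\[
\bP\big(\Sigma_{s,Q}(A^*)<\pi_0|Q|/2\big)\leq e^{-cs^{3/2}}.
\]
\end{lem}

\begin{proof}
Write $\Sigma=\Sigma_{s,Q}$. By the chain rule and monotonicity,
\begin{equation}\label{eq pairs}
\Sigma(A)-\Sigma(A\cup E)\leq\sum_{y\in Q}\big[V(\Pi_y\mid\cP_y\cup A)-V(\Pi_y\mid\cP_y\cup A\cup E)\big].
\end{equation}
For finite $E$, the summand equals $V(E\mid\cP_y\cup A)-V(E\mid\cP_y\cup\Pi_y\cup A)$ by \eqref{eq sym}. Since $\cP_y\cup\Pi_y\subset\cP_{y'}$ for $y\prec y'$, we obtain
\begin{equation}\label{eq lip}
0\leq\Sigma(A)-\Sigma(A\cup E)\leq\beta|E|.
\end{equation}

Next let $(A,E)$ be a pair of random sets with translation invariant joint law. By \eqref{eq sym},
\[
V\Big(\bigcup_{y\in B(n)}\Pi_y\,\Big|\,A\Big)-V\Big(\bigcup_{y\in B(n)}\Pi_y\,\Big|\,A\cup(E\cap B(n))\Big)\leq\beta|E\cap B(n)|.
\]
Expand both terms by the chain rule in the order $\prec$, take expectations, divide by $|B(n)|$ and let $n\to\infty$. The left side tends to the expectation of the summand in \eqref{eq pairs}. Therefore
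\begin{equation}\label{eq mean}
\bE[\Sigma(A)-\Sigma(A\cup E)]\leq\beta|Q|\,\bP(0\in E).
\end{equation}

We also use the following inequality. Let $\Gamma$ be a non-decreasing function of finitely many independent bits with parameters $p_i$, and suppose that bit $i$ changes it by at most $b_i$. Then, for $\vartheta>0$,
\begin{equation}\label{eq sprinkle}
\bE e^{\vartheta\Gamma}\leq e^{\vartheta\bE'\Gamma},
\end{equation}
where $\bE'$ uses the parameters $p_ie^{\vartheta b_i}$, assumed to be at most $1$. This follows by induction from $1+p(e^{\vartheta a}-1)\leq\exp(pe^{\vartheta b}\vartheta a)$ for $0\leq a\leq b$.

Write $A^*=A\cup E$, where $A$ comes from the levels with $r_j\leq s$ and $E$ from the others. Apply \eqref{eq sprinkle}, extended by monotone convergence, to $\Gamma=\Sigma(\emptyset)-\Sigma(A)$. By \eqref{eq lip} we may take $b_j=Cr_j^d$ at level $j$. Choose $\vartheta=c's^{3/2-d}$ with $c'$ small. For large $s$, the new parameters then satisfy the assumed bounds with $c_2/2$ in place of $c_2$. If $r_0$ is large, \eqref{eq mean} gives $\bE'\Gamma\leq\pi_0|Q|/8$. Hence
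\[
\bP(\Gamma>\pi_0|Q|/4)\leq e^{-\vartheta\pi_0|Q|/8}\leq e^{-cs^{3/2}}.
\]
Finally, $\bP(0\in E)\leq e^{-cs^{3/2}}$. By \eqref{eq mean} and Markov's inequality, $\Sigma(A)-\Sigma(A\cup E)$ exceeds $\pi_0|Q|/4$ with probability at most $Ce^{-cs^{3/2}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop key}]
Put $s(x)=\max(t,(2M)^{-1}\log|x|)$ and $Q_x=x+[0,\delta s(x))^d$, and write $\Sigma_x=\Sigma_{s(x),Q_x}$. Call $x$ \emph{poor} if $\eta_{-s(x)}\cap Q_x$ is not $s(x)$-rich. The event in the proposition is that $0$ is poor. At most $Ce^{2Mds}$ sites have $s(x)\leq s$, so for each $c>0$ and large $t$,
\begin{equation}\label{eq union}
\sum_xe^{-cs(x)^{3/2}}\leq e^{-ct^{3/2}/2}.
\end{equation}
Since $\nu$ dominates a non-trivial product measure, almost surely only finitely many sites are poor.
\medskip

\emph{The event $\cB_\leftarrow$.} Let $A$ be the finite set of sites at time $-r_0$ from which a path leads to $(\Lambda\setminus\eta_0)\times\{0\}$. Define
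\[
\cB_\leftarrow:=\bigcup_x\big\{x\text{ is poor and }\Sigma_x(A)\geq\pi_0|Q_x|/2\big\},\qquad\cB_\to:=\{0\text{ is poor}\}\setminus\cB_\leftarrow.
\]
Condition on $\eta_0\cap\Lambda$ and on the marks in $(-r_0,0]$. This determines $A$. For the earlier process, it amounts to conditioning on $\eta_{-r_0}\cap A=\emptyset$ and on an increasing event. By Lemma \ref{lem seq}, $|\eta_{-s(x)}\cap Q_x|$ then dominates a sum of independent Bernoulli variables with mean at least $c\Sigma_x(A)$. A Chernoff bound and \eqref{eq union} give the estimate for $\cB_\leftarrow$.
\medskip

\emph{Failures.} From now on we condition on $\cF$. Partition $\bZ^d$ into nested grids of \emph{$j$-cubes} of side $\delta r_j$. Call a $j$-cube \emph{rich} if its intersection with $\eta_{-r_j}$ is $r_j$-rich. We define three kinds of failure.
\begin{itemize}
\item For $j\geq1$, a $j$-cube \emph{fails} if it is rich but one of its $(j-1)$-subcubes is not. Lemma \ref{lem rich} bounds the probability of this.
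\item A $0$-cube \emph{fails} if all $0$-cubes within distance $3C_1r_0$ are rich, and yet it meets $A$. This is impossible on the event of Lemma \ref{lem heal}, where every path from the cube to time $0$ ends at an infected site.
\item For $y$ with $\ell(y)\geq-vt$, let $y^+=y+\lceil vs(y)\rceil e_1$, and let $j(y)$ be the largest $j$ with $r_j\leq\epsilon s(y)/K$. The site $y$ \emph{fails} if $y^+$ is not poor but the $j(y)$-cube containing $y$ is not rich.
\end{itemize}
By the choice of $\epsilon$ and $\delta$, Lemma \ref{lem rich} also applies to the third kind. For large $t$, all marks issued within distance $Cs(y)$ of $y$ after time $-s(y^+)$ lie in $W$. So, by \eqref{eq union}, the probability that some site fails is at most $e^{-ct^{3/2}}$.

We count only those cubes for which the marks used in Lemma \ref{lem heal} or Lemma \ref{lem rich} lie in $W$. This includes all cubes needed below. Given the process up to time $-r_j$, the failures of $j$-cubes are contained in events with a bounded range of dependence on the grid. Their probabilities are at most $\exp(-cr_j^{3/2})$, or $e^{-cr_0}$ if $j=0$.

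By \cite[Theorem 1.3]{LSS}, a field with bounded range of dependence and small marginals $p$ is dominated by a Bernoulli field with density $Cp^c$. Applying this level by level, in chronological order, we dominate the failed cubes by independent Bernoulli families of cubes. Such a family can be realised as the cubes that meet a Bernoulli set of sites of no larger density. We can therefore couple the process with a set $A^*$ as in Lemma \ref{lem dust}, so that $A^*$ contains the $4C_1r_0$-neighbourhood of every failed cube. The constants $c_2,C_2$ do not depend on $r_0$, which we now fix.

By Lemma \ref{lem dust} and \eqref{eq union}, with probability at least $1-e^{-ct^{3/2}}$,
\begin{equation}\label{eq typical}
\text{no site fails, and }\Sigma_x(A^*)\geq\pi_0|Q_x|/2\text{ for all }x.
\end{equation}

\emph{The most exposed poor site.} It remains to show that, if \eqref{eq typical} holds and $0$ is poor, then $\cB_\leftarrow$ occurs. Among the poor sites with $\ell(x)\geq0$, let $x$ maximise $\ell(x)-vs(x)$. Call the maximum $m$, so that $m\geq-vt$.

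Let $\ell(y)>m+1$. Since $s$ varies slowly, $\ell(y^+)\geq0$ and $\ell(y^+)-vs(y^+)>m$. Hence $y^+$ is not poor, and the $j(y)$-cube containing $y$ is rich. The $0$-cube containing $y$ is then rich too, unless $y$ lies in a failed cube. It follows that
\[
A\subset\{\ell\leq m+Cr_0\}\cup A^*.
\]
For $y\in Q_x$ we have $\ell(y)-\lceil v_0s(x)\rceil\geq m+(v-v_0-d\delta)s(x)-1>m+Cr_0$. So $\cP_y$ already contains $\{\ell\leq m+Cr_0\}\times\{-r_0\}$. Therefore $\Sigma_x(A)\geq\Sigma_x(A^*)\geq\pi_0|Q_x|/2$, and $\cB_\leftarrow$ occurs.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

Let $f$ depend on a finite set $\Lambda$, and put $F=P_2f(\eta_{-2})$. By \eqref{eq local} it suffices to show that $\Var F\leq C\cD(f)$.

The \emph{cell} $(x,n)$ consists of the marks issued by $x$ during $(-n,-n+1]$, and $n$ is its \emph{depth}. Different cells are independent. Let $F=\sum_SF_S$ be the Hoeffding decomposition of $F$ over finite sets $S$ of cells \cite{ES}, and call $w(S)=\bE F_S^2$ the \emph{weight} of $S$. These weights describe the spectral sample of noise sensitivity theory \cite{GS}. We have $\Var F=\sum_{S\neq\emptyset}w(S)$, and $\bE[F\mid U]=\sum_{S\subset U}F_S$ for any set $U$ of cells.

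The total weight of the sets containing a given cell is the mean variance of $F$ given all other cells. This is at most the integral of the influences over the cell. So, if $S_n$ denotes the part of $S$ of depth at most $n$, Theorem \ref{thm inf} gives
\begin{equation}\label{eq sparse}
\sum_Sw(S)\,|S_n|\leq e^{C_0n}\cD(f).
\end{equation}

\paragraph{Step 1: regular sets.}
Put $L_n=\lceil e^{(C_0+1)n}\rceil$ and $M=4C_0+4$, and let $T$ be a large constant. For each $n$, partition $\bZ^d$ into a grid of cubes of side $L_n$, called \emph{$n$-blocks}. The \emph{core} of an $n$-block consists of its sites at distance more than $n^2$ from the complement. Call a non-empty set $S$ \emph{regular} if
\begin{enumerate}
\item $S_T=\emptyset$;
\item for each $(x,n)\in S$, the site $x$ lies in the core of an $n$-block;
\item for each $n>T$, if two cells of $S_n$ have sites $x,x'$ with $|x-x'|\geq e^{M(n-1)}/2$, then $|\ell(x-x')|>3L_n^2$.
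\end{enumerate}
Choose the offsets of the grids, and $\theta\in[-\theta_0,\theta_0]^{d-1}$, uniformly at random. For a given $S$, the second condition is violated at depth $n$ with probability at most $C|S_n|n^2/L_n$. The third is violated at $n$ with probability at most
\[
\min\big(1,\,C|S_n|^2L_n^2e^{-Mn}\big)\leq C|S_n|L_ne^{-Mn/2}.
\]
By \eqref{eq sparse}, we can fix $\theta$ and the grids so that the non-empty sets that are not regular have total weight at most $(e^{C_0T}+C)\cD(f)$.

\paragraph{Step 2: an exposed block.}
Give an $n$-block $b$ with centre $x_b$ the priority $\ell(x_b)-L_n^2$, breaking ties in a fixed way. For a regular set $S$, \emph{select} the pair $(b,n)$ of highest priority among those for which $S$ meets $b\times\{n\}$.

Fix $(b,n)$ with $n>T$, and put $t=n-1$. Let $U$ be the union of all regular sets that select $(b,n)$. It has the following properties.
\begin{description}
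\item[(U1)] The cells of $U$ in $b\times\{n\}$ lie over the core of $b$.
\item[(U2)] The cells $(x,k)\in U$ with $k<n$ satisfy $\ell(x-x_b)\leq-L_n^2/2$.
\item[(U3)] $U$ is disjoint from $y+W$, for every $y$ within distance $L_n$ of $b$.
\end{description}
The first two are immediate. For the third, suppose that a cell $(x,k)$ of a regular set $S$ selecting $(b,n)$ meets $y+W$. If $h(x-y)=t$, this contradicts (U2). Otherwise put $n'=\lceil h(x-y)\rceil\geq\max(n,k)$, and take $(x',n)\in S$ with $x'\in b$. Then $|x-x'|\geq e^{M(n'-1)}/2$, while the choice of priorities gives $\ell(x-x')\leq2L_{n'}^2$. By regularity $\ell(x-x')<-3L_{n'}^2$, which contradicts $\ell(x-y)\geq-(n')^2$.

Freeze the cells of $U$ of depth at most $n$, except those in $b\times\{n\}$. Define $g_u$, $\partial(z)$ and $\bE_z$ accordingly, as in Subsection \ref{sec tag}. By (U2), no cell over $b$ is frozen.

Let $a_{b,n}$ be the total weight of the regular sets that select $(b,n)$. It is at most the mean variance of $\bE[F\mid U]$ given all cells outside $b\times\{n\}$. By the Clark--Ocone identity,
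\begin{equation}\label{eq ab}
a_{b,n}\leq\int_{U\cap(b\times\{n\})}\bE\big(\bE[\partial(z)\mid U]\big)^2\,dz.
\end{equation}

Let $G$ be the event that $\eta_{-t}\cap(y+[0,\delta t)^d)$ is $t$-rich for every $y$ within distance $L_n$ of $b$. Apply Lemma \ref{lem tag} up to time $-t$, and on $G^c$ apply it again up to time $0$. In both cases stop the tag if it leaves $b$, and denote by $z'$ the arrow along which it does so. This gives $|\partial(z)|\leq I_1(z)+I_2(z)+I_3(z)$, where
\begin{align*}
I_1(z)&=e^{Cn}\,\bE_z\big[|\partial(z')|;\ \text{the tag leaves }b\big],\\
I_2(z)&=e^{Cn}\,\bE_z\big[\one_{G^c}|\nabla_Xf(\eta_0)|;\ X\in b\big],\\
I_3(z)&=C\,\bE_z\big[\one_G|\nabla_Xg_t(\eta_{-t})|;\ X\in b\big].
\end{align*}
Here $X$ is taken at time $0$ in $I_2$ and at time $-t$ in $I_3$. We bound the contribution of each term to \eqref{eq ab}, summed over all $n$-blocks $b$.

\paragraph{Step 3: the tag leaves the block.}
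By (U1) this requires $J\geq n^2-1$. By Cauchy--Schwarz and \eqref{eq count},
\[
\int\bE I_1(z)^2\,dz\leq e^{Cn-n^2}\int_{b\times(-n,0]}\bE\,\partial(z')^2\,dz'.
\]
Before time $-2$, the variable $\partial(z')$ is a conditional expectation of $D_{z'}F$, and we use Theorem \ref{thm inf}. After time $-2$ nothing is frozen, and we use \eqref{eq local}. The sum over $b$ is at most $e^{Cn-n^2}\cD(f)$.

\paragraph{Step 4: there is an empty region.}
Apply Proposition \ref{prop key} at each of the $e^{O(n)}$ sites $y$ in the definition of $G$. By (U3), $G^c\subset\cB_\to\cup\cB_\leftarrow$, where both $\bP(\cB_\to\mid U)$ and $\bP(\cB_\leftarrow\mid\eta_0\cap\Lambda)$ are almost surely at most $e^{-cn^{3/2}}$. By the Mecke formula, the first bound remains valid when a mark $z$ is added to a cell of $U$, for almost every $z$.

By Cauchy--Schwarz, $\bE[\bE_z(2^J\one_{\cB_\to})\mid U]\leq e^{Cn-cn^{3/2}}$. A second application gives
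\[
\bE\big(\bE[I_2(z)\mid U]\big)^2\leq e^{Cn}\,\bE\,\bE_z\Big[2^{-J}\big(e^{-cn^{3/2}}+\one_{\cB_\leftarrow}\big)(\nabla_Xf(\eta_0))^2;\ X\in b\Big].
\]
Integrate over $z$ using \eqref{eq count}, and then condition on $\eta_0\cap\Lambda$. The sum over $b$ is at most $e^{Cn-cn^{3/2}}\cD(f)$.

\paragraph{Step 5: there is no empty region.}
By Cauchy--Schwarz and \eqref{eq count}, used over one unit of time,
\[
\int\bE I_3(z)^2\,dz\leq C\sum_{y\in b}\bE\big[\one_G(\nabla_yg_t(\eta_{-t}))^2\big].
\]
Let $\cH$ be generated by the frozen cells and all marks before time $-t$. Let $\cN$ be the set of cells of depth at most $t$ within distance $n^2$ of $b$. By (U2), these cells are independent of $\cH$. We work conditionally on $\cH$, on the event $G$.

Fix $y\in b\cap\eta_{-t}$, and let $\omega_y$ be the cell $(y,t)$. By Lemma \ref{lem remove} with $a=1$,
\[
\nabla_yg_t(\eta_{-t})=\bE[(1-\varrho_y)F\mid\cH].
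\]
Let $\tilde\varrho_y$ be the same density, but with $\tau$ computed using only the marks issued within distance $n^2$ of $y$. Both densities are bounded, and both have mean $1$ given everything except $\omega_y$. By (E3) they differ with probability at most $e^{-n^2}$. So the square of the error made in replacing $\varrho_y$ by $\tilde\varrho_y$ has mean at most $Ce^{-n^2}\sum_{S\ni\omega_y}w(S)$. By \eqref{eq sparse}, these errors add up to at most $e^{Cn-n^2}\cD(f)$.

Let $\zeta$ be the set of sites of $\eta_{-t}\setminus y$ that have no cross during $(-t,-t+1]$. With probability at least $1-e^{-ct}$, the set $\zeta$ satisfies the hypothesis of Lemma \ref{lem heal} around $y$ with $r=t/2$, and no chain of arrows in that time interval leads from a neighbour of $y$ out of $y+B(r)$ without using $\omega_y$. Apply Lemma \ref{lem heal} from time $-t+1$. We obtain an event $E_y$ of probability at least $1-e^{-ct}$, determined by the cells other than $\omega_y$ within distance $n^2$ of $y$, on which the configuration at time $-t/2+1$ does not depend on $\omega_y$. On $E_y$, therefore, $F$ does not depend on $\omega_y$. Hence
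\[
\bE[(1-\tilde\varrho_y)F\mid\cH]=\bE[R_yF\mid\cH],\qquad R_y:=(1-\tilde\varrho_y)\one_{E_y^c}.
\]

Given $\cH$, the variables $R_y$ are functions of $\cN$, with mean zero and second moment at most $Ce^{-ct}$. They are independent for sites at distance more than $2n^2$. Split the sites into $Cn^{2d}$ classes and apply Bessel's inequality in each class. This gives
\[
\sum_{y\in b}\bE\big[\one_G\,\bE[R_yF\mid\cH]^2\big]\leq e^{-cn}\,\bE\big(\bE[F\mid\cH,\cN]-\bE[F\mid\cH]\big)^2.
\]
The last expectation is the total weight of the sets $S$ such that $S_t$ meets $\cN$ and is contained in $U\cup\cN$. For such a set, (U2) shows that every cell of $S_t$ with maximal $\ell$ belongs to $\cN$. A given $S$ is therefore counted for at most $3^d$ blocks $b$. So the contribution of $I_3$, summed over $b$, is at most $e^{-cn}\Var F+e^{Cn-n^2}\cD(f)$.

\paragraph{Step 6: conclusion.}
Steps 1 to 5 give
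\[
\Var F\leq(e^{C_0T}+C)\,\cD(f)+\sum_{n>T}\Big(e^{Cn-cn^{3/2}}\cD(f)+e^{-cn}\Var F\Big).
\]
For $T$ large, depending only on $d$ and $\lambda$, the coefficient of $\Var F$ on the right is at most $1/2$. This proves the Poincar\'e inequality.

By dominated convergence, it extends to continuous functions with $\sum_x\|\nabla_xf\|_\infty<\infty$. This class contains $P_tf$ for every local $f$. Therefore
\[
\frac d{dt}\Var_\nu(P_tf)=-\cE(P_tf)\leq-\cD(P_tf)\leq-\frac1{C_P}\Var_\nu(P_tf).
\]
This gives \eqref{eq gap} for local functions, and these are dense in $L^2(\nu)$. \qed

\subsection{Proof of Corollaries \ref{cor rho} and \ref{cor walk}}

For Corollary \ref{cor rho}, write $f(\eta_t)=\bE[Y\mid\eta_t]$. By the Markov property, $\Cov(X,Y)=\Cov(X,P_tf(\eta_0))$. Now apply Cauchy--Schwarz and \eqref{eq gap}.

For Corollary \ref{cor walk}, the contact process is a translation invariant Feller process, and by \eqref{eq gap} it satisfies the Poincar\'e hypothesis of \cite[Section 2]{ABF} with rate $1/(2C_P)$. The environment seen from the walk with rates $a(y)$ has invariant law $\nu$. The perturbation caused by $\hat a$ has norm at most $2\sum_y\|\hat a(y,\cdot)\|_\infty<1/(2C_P)$ on $L^2(\nu)$. The conclusions are then Theorems 1 and 4 of \cite{ABF}. \qed

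\section{Open questions}\label{sec questions}

Our proof only needs the conditioned void in Theorem \ref{thm dom} to grow backwards in time at a speed below $\alpha$. It may well not grow at all.

\begin{q}
Does Theorem \ref{thm dom} hold for every $v_0>0$?
\end{q}

The constant in Theorem \ref{thm main} is not explicit.

\begin{q}
Is the best constant $c$ in \eqref{eq gap} comparable to the best exponent in the first estimate of (E1), uniformly as $\lambda\downarrow\lambda_c$?
\end{q}

Corollary \ref{cor rho} concerns separation in time.

\begin{q}
Does the maximal correlation under $\nu$ between the half-spaces $\{x_1\leq0\}$ and $\{x_1\geq n\}$ decay exponentially in $n$?
\end{q}

\begin{thebibliography}{99}
\bibitem{ABF} L. Avena, O. Blondel and A. Faggionato. Analysis of random walks in dynamic random environments via $L^2$-perturbations. \emph{Stochastic Process. Appl.} 128 (2018). arXiv:1602.06322.
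\bibitem{BB} J. van den Berg and S. A. Bethuelsen. Stochastic domination in space-time for the contact process. \emph{Random Structures Algorithms} 53 (2018). arXiv:1606.08024.
\bibitem{BHK} J. van den Berg, O. H\"aggstr\"om and J. Kahn. Some conditional correlation inequalities for percolation and related processes. \emph{Random Structures Algorithms} 29 (2006).
\bibitem{B} S. A. Bethuelsen. On projections of the supercritical contact process: uniform mixing and cutoff phenomenon. arXiv:1810.06840.
\bibitem{BV} S. A. Bethuelsen and F. V\"ollering. Absolute continuity and weak uniform mixing of random walk in dynamic random environment. \emph{Electron. J. Probab.} 21 (2016).
\bibitem{BG} C. Bezuidenhout and G. Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18 (1990).
\bibitem{CRV} J.-R. Chazottes, F. Redig and F. V\"ollering. Poincar\'e inequality for Markov random fields via disagreement percolation. arXiv:1012.2489.
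\bibitem{ES} B. Efron and C. Stein. The jackknife estimate of variance. \emph{Ann. Statist.} 9 (1981).
\bibitem{GS} C. Garban and J. E. Steif. \emph{Noise Sensitivity of Boolean Functions and Percolation}. Cambridge University Press, 2015.
\bibitem{GM} O. Garet and R. Marchand. Large deviations for the contact process in random environment. \emph{Ann. Probab.} 42 (2014).
\bibitem{LP1} G. Last and M. D. Penrose. Martingale representation for Poisson processes with applications to minimal variance hedging. \emph{Stochastic Process. Appl.} 121 (2011).
\bibitem{LP2} G. Last and M. D. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{L} T. M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.
\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997).
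\bibitem{LS} T. M. Liggett and J. E. Steif. Stochastic domination: the contact process, Ising models and FKG measures. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006).
\bibitem{V} F. V\"ollering. The super-critical contact process has a spectral gap. Preprint, 2013. arXiv:1310.6168.
\end{thebibliography}

\end{document}
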